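\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\lie}{\mathcal{L}}
\newcommand{\Lor}{O_\uparrow(n,1)}
\newcommand{\rh}{\mathrm{h}}
\newcommand{\rw}{\mathrm{w}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Scal}{\mathrm{Scal}}
\DeclareMathOperator{\tr}{tr}
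\DeclareMathOperator{\divg}{div}

\begin{document}

\title[Masses at infinity beyond the mass aspect tensor]
{Masses at infinity of asymptotically hyperbolic metrics:
classification beyond the mass aspect tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cortier, Dahl and Gicquaud classified the linear mass-like invariants of asymptotically hyperbolic metrics that depend continuously on the leading term of the metric at infinity. We classify all linear masses, in every dimension $n\ge3$ and for every decay order $k$, assuming neither continuity nor dependence on finitely many terms. They extend the harmonic and Weyl masses. The one built on the term of order $j$ exists exactly when $k\le j\le 2k+1$, except that the mass vector requires $k\ge n-1$. We also show that the action of the Lorentz group on jets of metrics is polynomially conjugate to a linear action. It follows that every harmonic or Weyl mass other than the mass vector extends polynomially to all decay orders, and we obtain all differentiable masses up to first order. Finally, polynomial masses determine a jet up to isometry.
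\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

The mass of an asymptotically hyperbolic manifold, as defined by Wang~\cite{Wang} and by Chru\'sciel and Herzlich~\cite{CH}, is a vector in Minkowski space. It is computed in a chart at infinity, and a change of chart acts on it by a Lorentz transformation. This property rests on the rigidity of charts at infinity found by Chru\'sciel and Nagy~\cite{CN}. The construction has since been placed in a general framework by Michel~\cite{Michel}, recast in tractor calculus by \v{C}ap and Gover~\cite{CapGover}, and extended to weak regularity by Gicquaud and Sakovich~\cite{GS}.

Cortier, Dahl and Gicquaud~\cite{CDG} asked which other quantities transform in such a way. They found two infinite families, the harmonic and the Weyl masses. They proved that there are no other linear ones among those depending continuously on the leading term of the metric alone. Masses that involve further terms of the expansion were left open there. The difficulty is that a change of chart mixes these terms, and does so nonlinearly from about twice the decay order on. In this paper we settle that case, and then turn to masses that are not linear.

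\subsection{Statement of results}

Let $n\ge3$. We write the hyperbolic metric as $b=dr^2+\sinh^2r\,\sigma$, where $\sigma$ is the round metric of $\bS^{n-1}$, and we use $t=2\exp(-r)$ as a defining function for the boundary of the Poincar\'e ball. For an integer $k\ge1$, let $G_k$ be the set of germs at infinity of metrics $g$ such that $t^2g$ is smooth up to the boundary and $|g-b|_b=O(t^k)$.

We take the following facts from~\cite[Section~2]{CDG}. The germs of diffeomorphisms preserving $G_k$ form a group $I^k$. It is the semi-direct product of the isometry group $\Lor$ of $b$ with the normal subgroup $I_0^{k+1}$ of diffeomorphisms, smooth up to the boundary, that differ from the identity by $O(t^{k+1})$ in the coordinates of the ball. We denote by $\pi:I^k\to\Lor$ the projection. Each orbit of $I_0^{k+1}$ in $G_k$ contains exactly one \emph{transverse} metric, that is, one of the form
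\begin{equation}\label{eqTransverse}
 dr^2+\sinh^2r\,(\sigma+\gamma),\qquad \gamma\sim\sum_{j\ge k}t^jm_j,
\end{equation}
with $\gamma$ a family of symmetric $2$-tensors on $\bS^{n-1}$. For any $g$ in that orbit we call $\Pi^l(g)=\sum_{j\le l}t^jm_j$ the \emph{$l$-jet} of $g$. The $l$-jets form a Fr\'echet space $\cT_k^l$, on which $\Lor$ acts by $A\cdot\Pi^l(g)=\Pi^l(A_*g)$. This action is linear on $\Sigma_j=\cT_j^j$, the space of \emph{mass aspect tensors} of order $j$.

\begin{definition}\label{defMass}
Let $V$ be a finite-dimensional real representation of $\Lor$. A \emph{mass} on $G_k$ is a map $\Phi:G_k\to V$ with $\Phi(b)=0$ and
\[
 \Phi(\Psi_*g)=\pi(\Psi)\cdot\Phi(g)\qquad\text{for all }\Psi\in I^k,\ g\in G_k.
\]
It is \emph{linear} if it is linear in $g-b$ on transverse metrics, and \emph{strictly linear} if it is linear in $g-b$ on all of $G_k$. It is \emph{continuous}, \emph{polynomial} or \emph{differentiable} if $\Phi=\phi\circ\Pi^l$ for some $l$, where $\phi:\cT_k^l\to V$ is respectively continuous, a continuous polynomial, or differentiable at $0$.
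\end{definition}

Differentiability at $0$ means here that one continuous linear map $\phi'$ gives the derivative of $\phi$ along every smooth curve through $0$. No regularity is required of linear masses. The two notions of linearity correspond to the formal definition in~\cite[Section~2]{CDG} and to the informal one in the introduction of that paper.

For $p\ge0$, let $\cH_p$ be the space of homogeneous polynomials of degree $p$ on $\bR^{n,1}$ that solve the wave equation. Let $\cW_p$ be the space of trace-free algebraic curvature tensors on $\bR^{n,1}$ whose entries are homogeneous polynomials of degree $p$ and which satisfy the second Bianchi identity. To each \emph{label} $\alpha=(\rh,p)$ or $(\rw,p)$ we attach a representation $V_\alpha$, an order $j_\alpha$ and a map $F_\alpha:\Sigma_{j_\alpha}\to V_\alpha$:
\begin{align*}
 V_{\rh,p}&=\cH_p^*,& j_{\rh,p}&=n-1+p,& F_{\rh,p}(m)(P)&=\int_{\bS^{n-1}}P(e_+)\tr^\sigma m\,d\mu^\sigma,\\
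 V_{\rw,p}&=\cW_p^*,& j_{\rw,p}&=n+1+p,& F_{\rw,p}(m)(W)&=\int_{\bS^{n-1}}\langle m,W(e_+,\cdot,e_+,\cdot)\rangle\,d\mu^\sigma.
\end{align*}
Here $e_+=(1,\theta)$ for $\theta\in\bS^{n-1}$, and $W$ is evaluated at $e_+$. The mass vector is $F_{\rh,1}$. Since finite-dimensional representations of $\Lor$ are completely reducible, the main result of~\cite{CDG} can be stated as follows.

\begin{theorem}[\cite{CDG}]\label{thmCDG}
The $V_\alpha$ are irreducible and pairwise inequivalent, and each $F_\alpha$ is a non-zero intertwining map. Every continuous linear intertwining map from $\Sigma_j$ to a finite-dimensional representation $V$ has the form $\sum_{j_\alpha=j}T_\alpha\circ F_\alpha$, with unique intertwining maps $T_\alpha:V_\alpha\to V$.
\end{theorem}

To extend $F_\alpha$ to jets, view $\bH^n$ as the unit hyperboloid with position vector $\bX$. For $P\in\cH_p$ and $W\in\cW_p$ consider the symmetric tensors on $\bH^n$
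\[
 U_P=P\,b-\frac{D^2P}{(p-1)(p+n-1)},\qquad U_W=W(\bX,\cdot,\bX,\cdot).
\]
Here $D^2P$ is the Minkowski Hessian, and this term is omitted if $p\le1$. For $v=P$ or $W$, and $g$ as in~\eqref{eqTransverse}, we set
\begin{equation}\label{eqResidue}
 \varphi_\alpha(\gamma)(v)=\text{the coefficient of $t^0$ in }\int_{S_r}\langle U_v,g-b\rangle_b\,d\mu^b,
\end{equation}
where $S_r$ is the sphere of radius $r$. This equals $F_\alpha(m_{j_\alpha})(v)$ plus a linear expression in the $m_i$ with $i<j_\alpha$. We call $\alpha$ \emph{$k$-admissible} if $k\le j_\alpha$ and if, in the case $\alpha=(\rh,1)$, we also have $k\ge n-1$. Our main result is the following.

\begin{theorem}\label{thmLinear}
Let $k\ge1$. The linear masses $\Phi:G_k\to V$ are exactly the sums
\[
 \Phi=\sum_\alpha T_\alpha\circ\varphi_\alpha\circ\Pi^{j_\alpha},
\]
where $\alpha$ ranges over the $k$-admissible labels with $j_\alpha\le2k+1$ and the $T_\alpha:V_\alpha\to V$ are intertwining maps. The $T_\alpha$ are determined by $\Phi$.

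Such a mass is strictly linear if and only if $T_\alpha=0$ whenever $j_\alpha\ge2k$, with one exception: for $n=3$ and $k=2$ the label $(\rw,0)$ may occur.
\end{theorem}

For Wang's decay order $k=n$, for instance, there are exactly $2n+3$ such labels, of which Theorem~\ref{thmCDG} sees one.

The bound $2k+1$ reflects the nonlinearity of the action on jets, and our second result removes this nonlinearity. Write $A*\gamma$ for the linear action on $\cT_k^l$ obtained by differentiating $\gamma\mapsto A\cdot\gamma$ at $0$. Call a map of $\cT_1^l$ to itself \emph{triangular} if its $j$-th component is $m_j$ plus a polynomial, without constant term, in $m_1,\dots,m_{j-1}$ and their covariant derivatives. Triangular maps form a group, preserve each $\cT_k^l$, and descend to jets of lower order.

\begin{theorem}\label{thmLinearization}
For every $l$ there is a triangular map $\Lambda$ of $\cT_1^l$, whose derivative at $0$ is the identity, such that
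\[
 \Lambda(A\cdot\gamma)=A*\Lambda(\gamma)\qquad\text{for all }A\in\Lor,\ \gamma\in\cT_1^l.
\]
\end{theorem}

We put $\Phi_\alpha=\varphi_\alpha\circ\Lambda\circ\Pi^{j_\alpha}$. On $G_{j_\alpha}$ this is the mass given by $F_\alpha$.

\begin{theorem}\label{thmNonlinear}
\begin{enumerate}
\item If $\alpha$ is $k$-admissible, $\Phi_\alpha$ is a polynomial mass on $G_k$. In particular, every harmonic or Weyl mass other than the mass vector extends to a polynomial mass on $G_1$.
\item Every differentiable mass on $G_k$ is uniquely the sum of a mass with vanishing derivative at $b$ and finitely many terms $T_\alpha\circ\Phi_\alpha$, with $\alpha$ $k$-admissible and $T_\alpha$ intertwining.
\item If $k\le n-2$, the mass vector has no extension to a differentiable mass on $G_k$. It does extend to a continuous mass on $G_1$.
\end{enumerate}
\end{theorem}

We do not list the masses with vanishing derivative. The last theorem shows that nonlinear masses retain all the information in a jet.

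\begin{theorem}\label{thmSeparation}
Let $g,g'\in G_k$ and $l\ge k$. There is $\Psi\in I^k$ with $|\Psi_*g-g'|_b=O(t^{l+1})$ if and only if all polynomial masses that factor through $\cT_k^l$ and take values in the trivial representation agree on $g$ and $g'$.
\end{theorem}

Several ingredients come from earlier work. The formula for the action of boosts is a case of the known variation of the geodesic normal form~\cite{ISTY,Graham09}. The invariance of~\eqref{eqResidue} is proved as for the logarithmic term in the volume expansion~\cite{Graham00}, and that term already provides a nonlinear extension of $F_{\rh,0}$. The tensors $U_v$ are in the spirit of~\cite{Michel}; as we recall, an earlier version of~\cite{CDG} also relates the two families to curvature operators by Michel's method. The curvature tensors of Subsection~\ref{secCurvature} are close relatives of the conformal fundamental forms of~\cite{BGW} and of the boundary curvature scalars of~\cite{GKW}. The special role of the order $n-2$ for the mass aspect function was observed in~\cite{CGNP}. Lemma~\ref{lmContinuity} is an argument of Meisters~\cite{Meisters}.

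\subsection{Outline of the paper}

Section~\ref{secPrelim} collects the leading order computations that we need. In Section~\ref{secAction} we study the action on jets and prove Theorem~\ref{thmLinearization}. Theorem~\ref{thmLinear} is proved in Section~\ref{secClassification}, and Theorems~\ref{thmNonlinear} and~\ref{thmSeparation} in Section~\ref{secNonlinear}.

\section{Preliminaries and basic definitions}\label{secPrelim}

In this section we fix notation and describe how jets are computed. Operators on $\bH^n$ refer to $b$ unless another metric is indicated.

\subsection{Tensors of a given order}

Let $(\epsilon_a)$ be a local orthonormal frame of $\sigma$ divided by $\sinh r=t^{-1}-t/4$. A tensor has \emph{order} $j$ if its components in the frame $(\partial_r,\epsilon_a)$ are $t^j$ times functions smooth up to the boundary. We write $\cO_j$ for the tensors of order $j$. These spaces are preserved by $I^1$. For a function $f\in\cO_j$ we put $[f]_j=\lim t^{-j}f$. For a symmetric $2$-tensor $T\in\cO_j$ we let $[T]_j$ be the tensor on $\bS^{n-1}$ with components $\lim t^{-j}T(\epsilon_a,\epsilon_b)$. The action on $\Sigma_j$ is then $A\cdot[T]_j=[A_*T]_j$.

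Let $J_a$ be the derivation of the tensor algebra with $J_a\partial_r=\epsilon_a$ and $J_a\epsilon_b=-\delta_{ab}\partial_r$. For $g\in G_1$ and $T\in\cO_j$ we have
\begin{equation}\label{eqNabla}
 \nabla^g_{\partial_r}T\equiv-jT,\qquad\nabla^g_{\epsilon_a}T\equiv J_aT\pmod{\cO_{j+1}}.
\end{equation}
For $g=b$ this follows from the warped product structure, and $\nabla^g-\nabla^b$ has order $1$. We set $\lambda_j=j(j-n+1)$.

\begin{lemma}\label{lmLeading}
Let $j\ge1$. The following hold modulo $\cO_{j+1}$.
\begin{enumerate}
\item If $X=t^j(f\partial_r+\xi)$, where $f$ and $\xi$ have order $0$ and $\xi\perp\partial_r$, then
\begin{align}
 \lie_Xb&\equiv t^j\big(-2jf\,dr^2-(j+1)(dr\otimes\xi+\xi\otimes dr)+2f(b-dr^2)\big),\label{eqLie}\\
 \divg\lie_Xb&\equiv t^j\big(2((j+1)(j-n)+1)f\,dr+(j+1)(j-n)\xi\big).\label{eqDivLie}
\end{align}
\item For $g\in G_1$, the operator $\Delta_g=\tr^g(\nabla^g)^2$ acts on functions of order $j$ as $\lambda_j$. On trace-free symmetric $2$-tensors of order $j$ it acts as $\lambda_j-2$, $\lambda_j-(n+2)$ and $\lambda_j-2n$ on the tangential trace-free, the mixed and the remaining component respectively.
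\end{enumerate}
\end{lemma}

\begin{proof}
Formula~\eqref{eqLie} is read off from~\eqref{eqNabla}. So is the formula
\begin{equation}\label{eqDiv}
 \divg\big(t^j(a\,dr^2+dr\otimes\xi+\xi\otimes dr+m)\big)\equiv t^j\big(((n-1-j)a-\tr m)\,dr+(n-j)\xi\big)
\end{equation}
for $a$, $\xi$, $m$ of order $0$ with $\xi$, $m$ tangential. Together they give~\eqref{eqDivLie}. Next,~\eqref{eqNabla} gives $\Delta_g\equiv\lambda_j+\sum_aJ_a^2$. Applying $\sum_aJ_a^2$ to a trace-free tangential tensor, to $dr\otimes\xi+\xi\otimes dr$ and to $n\,dr^2-b$ multiplies them by $-2$, $-(n+2)$ and $-2n$.
\end{proof}

\subsection{Jets and their linearization}

In the coordinates of the ball, the elements of $I_0^{j+1}$ are the maps $\Theta=\id+X$ with $X$ a vector field of order $j$. By Taylor's formula,
\begin{equation}\label{eqPullback}
 \Theta^*b-b-\lie_Xb\in\cO_{2j},\qquad\Theta^*e-e\in\cO_{i+j}\quad\text{for }e\in\cO_i.
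\end{equation}
In particular $\Theta^*g\equiv g+\lie_Xb$ modulo $\cO_{j+1}$ for all $g\in G_1$.

By~\eqref{eqLie}, the map $X\mapsto(\lie_Xb)(\partial_r,\cdot)$ is invertible on leading terms at every order $j\ge1$. A metric in $G_k$ can therefore be made transverse modulo $\cO_{l+1}$ by pulling it back successively by maps $\id+X_j$ with $X_j\in\cO_j$, $k\le j\le l$. The result is unique modulo $\cO_{l+1}$ for the same reason. Thus $\Pi^l(g)$ depends only on $g$ modulo $\cO_{l+1}$, and it is a polynomial differential expression in the Taylor coefficients of $g$.

The linear version of this induction shows that a symmetric tensor $e\in\cO_k$ can be written as
\[
 e\equiv\sinh^2r\,\gamma+\lie_Xb\pmod{\cO_{l+1}},\qquad X\in\cO_k,
\]
with a unique $\gamma\in\cT_k^l$. We denote this $\gamma$ by $\dot\Pi^l(e)$. The map $\dot\Pi^l$ is the derivative of $\Pi^l$ at $b$, so that
\[
 A*\dot\Pi^l(e)=\dot\Pi^l(A_*e).
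\]
Moreover~\eqref{eqPullback} gives
\begin{equation}\label{eqLowRange}
 \Pi^l(g)=\dot\Pi^l(g-b)\qquad\text{for }g\in G_k,\ l\le2k-1.
\end{equation}

\section{Action of hyperbolic isometries on jets}\label{secAction}

We first compute the action of boosts. We then linearize the action, using curvature for the orders above $n$ and a choice of gauge for the orders up to $n$.

\subsection{Action of boosts}

Rotations preserve transversality and act linearly, and together with the boosts they generate $\Lor$. Let $\omega$ be the restriction to $\bS^{n-1}$ of a linear function, let $\fa=\nabla^\sigma\omega$, and let $A_s$ be the flow of the Killing field $Z=\omega\partial_r+\coth r\,\fa$. We regard symmetric tensors on the sphere as endomorphisms by means of $\sigma$.

\begin{proposition}\label{propBoost}
The derivative of $A_{-s}\cdot\gamma$ at $s=0$ is the jet of
\begin{equation}\label{eqBoost}
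 \omega\,\partial_r\gamma+\coth r\,\nabla^\sigma_\fa\gamma+\lie_Y(\sigma+\gamma),\qquad
 Y=\int_r^\infty\frac{\big((1+\gamma)^{-1}-1\big)\fa}{\sinh^2r'}\,dr',
\end{equation}
where the Lie derivative is taken on the sphere. The two actions $\cdot$ and $*$ coincide on $\cT_k^{2k+1}$, and
\begin{equation}\label{eqBoostLinear}
 \frac{d}{ds}\Big|_{s=0}A_{-s}*(t^jm)=t^j\big(\nabla^\sigma_\fa m-j\omega m\big)+t^{j+2}\Big(\frac12\nabla^\sigma_\fa m-\frac1{j+2}\lie_{m\fa}\sigma\Big)+O(t^{j+4}).
\end{equation}
\end{proposition}

\begin{proof}
Let $g=dr^2+g_r$ be transverse. At the level of jets, the transverse representative of $A_s^*g$ has derivative $\lie_{Z+Y}g$, where $Y\in\cO_k$ is determined by the condition $(\lie_{Z+Y}g)(\partial_r,\cdot)=0$. For $Y$ tangent to the spheres this condition reads
\[
 d\omega+g_r\big(\partial_r(\coth r\,\fa+Y),\cdot\big)=0,
\]
and the field in~\eqref{eqBoost} solves it. Then $\lie_{Z+Y}g=\omega\,\partial_rg_r+\lie_{\coth r\,\fa+Y}\,g_r$. Since $\nabla^\sigma\fa=-\omega\,\id$, we obtain~\eqref{eqBoost}.

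If $\gamma=O(t^k)$ then $Y=O(t^{k+2})$, and the terms of~\eqref{eqBoost} that are nonlinear in $\gamma$ are $O(t^{2k+2})$. The two actions thus have the same generators on $\cT_k^{2k+1}$. Hence $A_s*(A_{-s}\cdot\gamma)$ is constant in $s$, and they coincide. Formula~\eqref{eqBoostLinear} is the linear part of~\eqref{eqBoost}, with $\partial_r=-t\partial_t$ and $\coth r=1+t^2/2+O(t^4)$.
\end{proof}

\subsection{Mass aspect tensors of order above $n$}\label{secCurvature}

For $j\ge n$ define polynomials
\[
 q_j(z)=\prod_{i=1}^{j-1}\frac{z-\lambda_i}{\lambda_j-\lambda_i},\qquad
 Q_j(z)=\prod_{i=1}^{j-1}\ \prod_{c\in\{2,n+2,2n\}}\frac{z-\lambda_i+c}{\lambda_j-\lambda_i+c-2}.
\]
The denominators are positive because $\lambda_j-\lambda_i=(j-i)(j+i-n+1)$, and $q_j(\lambda_j)=Q_j(\lambda_j-2)=1$. For $g\in G_1$, the function $\Scal^g+n(n-1)$ and the trace-free Ricci tensor $\mathring\Ric{}^g$ have order $1$. By Lemma~\ref{lmLeading}, the factors with index $i$ map order $i$ to order $i+1$. For $j>n$ we may therefore define
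\begin{equation}\label{eqMu}
 \mu_j(g)=-\frac{2\,\big[Q_j(\Delta_g)\mathring\Ric{}^g\big]_j^\circ}{j(j-n+1)}
 -\frac{\big[q_j(\Delta_g)(\Scal^g+n(n-1))\big]_j}{(n-1)\,j(j-n)}\,\sigma,
\end{equation}
where $\circ$ denotes the trace-free part with respect to $\sigma$.

\begin{proposition}\label{propMu}
Let $j>n$. The map $\mu_j:G_1\to\Sigma_j$ satisfies $\mu_j(\Psi_*g)=\pi(\Psi)\cdot\mu_j(g)$ for all $\Psi\in I^1$. On transverse metrics it equals $m_j$ plus a polynomial, without constant term, in $m_1,\dots,m_{j-1}$ and their derivatives.
\end{proposition}

\begin{proof}
The tensors inside the brackets in~\eqref{eqMu} are natural and have order $j$. Their leading terms are unchanged by $I_0^2$, by~\eqref{eqPullback}, and transform under $\Lor$ as elements of $\Sigma_j$. This proves covariance. Clearly $\mu_j$ is polynomial in the Taylor coefficients of $g$ and their derivatives, and $\mu_j(b)=0$.

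Let $g=dr^2+g_r$ be transverse and $K=\frac12g_r^{-1}\partial_rg_r$. The Ricci endomorphism has normal component $-\tr(\partial_rK+K^2)$ and tangential component $\Ric^{g_r}-\partial_rK-(\tr K)K$. Add $t^jm+O(t^{j+1})$ to $\gamma$. Since $K=1+O(t)$, modulo $\cO_{j+1}$ this adds $-\frac j2t^jm$ to $K$ and nothing to $\Ric^{g_r}$. The tangential trace-free part of the Ricci tensor and the scalar curvature therefore change by
\begin{equation}\label{eqVariation}
 -\tfrac12j(j-n+1)\,t^jm^\circ\qquad\text{and}\qquad-j(j-n)\,t^j\tr^\sigma m.
\end{equation}
The change in $\Delta_g$ raises orders by $j$ and is applied to tensors of order $1$, so it does not contribute to~\eqref{eqMu}. By Lemma~\ref{lmLeading}, $\mu_j$ changes by exactly $m$.
\end{proof}

\subsection{The orders up to $n$}

Here we replace transversality by a linear gauge condition that is invariant under isometries.

\begin{proposition}\label{propGauge}
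For each $g\in G_1$ there is $\Theta\in I_0^2$ with $\divg(\Theta^*g-b)\in\cO_n$. The jet $\nu(g)=\dot\Pi^n(\Theta^*g-b)$ does not depend on the choice of $\Theta$, and
\[
 \nu(\Psi_*g)=\pi(\Psi)*\nu(g)\qquad\text{for all }\Psi\in I^1.
\]
It is a triangular function of $\Pi^n(g)$.
\end{proposition}

\begin{proof}
For $1\le j<n$ we have $(j+1)(j-n)\le-2$, so both coefficients in~\eqref{eqDivLie} are non-zero. We can thus raise the order of $\divg(g-b)$ from $j$ to $j+1$ by pulling back by a map $\id+X_j$ with $X_j\in\cO_j$. This produces $\Theta$, with Taylor coefficients polynomial in those of $g$ and their derivatives.

Suppose that $g_1$ and $g_2=(\id+X)^*g_1$ both satisfy the gauge condition. If $X\in\cO_j$ with $j<n$, then~\eqref{eqPullback} and~\eqref{eqDivLie} force $X\in\cO_{j+1}$. Hence $X\in\cO_n$ and $g_2-g_1\equiv\lie_Xb$ modulo $\cO_{n+1}$. So $\nu$ is well defined and invariant under $I_0^2$. If $\Theta$ is suitable for $g$, then $A\Theta A^{-1}$ is suitable for $A_*g$, which proves covariance.

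Finally, add to $g$ a symmetric tensor $e\in\cO_j$. Then $\Theta^*(g+e)\equiv\Theta^*g+e$ modulo $\cO_{j+1}$, and the divergence of this metric has order $\min(j,n)$. The gauge condition is restored by an element of $I_0^{j+1}$, which adds a term $\lie_Xb$ modulo $\cO_{j+1}$. So for $j\le n$ the truncation of $\nu$ at order $j$ changes by $\dot\Pi^j(e)$, and for $j>n$ the jet $\nu$ does not change. Since $\nu(b)=0$, the map is triangular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmLinearization}]
As triangular maps descend to lower jets, we may assume $l\ge n$. By Propositions~\ref{propMu} and~\ref{propGauge},
\[
 \cN=(\nu,\mu_{n+1},\dots,\mu_l):\cT_1^l\longrightarrow(\cT_1^n,*)\oplus\Sigma_{n+1}\oplus\dots\oplus\Sigma_l
\]
is triangular and intertwines the action $\cdot$ with the linear action on the right. Its derivative $\cN'$ at $0$ is triangular and intertwines $*$ with the same action. We take $\Lambda=(\cN')^{-1}\circ\cN$. These maps are compatible as $l$ varies.
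\end{proof}

\section{Classification of linear masses at infinity}\label{secClassification}

We first classify the continuous linear maps that intertwine the action $*$. We then show that every linear mass is such a map on $\cT_k^{2k+1}$.

\subsection{Intertwining maps for the linearized action}

\begin{proposition}\label{propExistence}
If $\alpha$ is $k$-admissible, $\varphi_\alpha:\cT_k^{j_\alpha}\to V_\alpha$ intertwines the action $*$ and restricts to $F_\alpha$ on $\Sigma_{j_\alpha}$.
\end{proposition}

\begin{proof}
We have $\bX=\cosh r\,\partial_0+\sinh r\,\theta=t^{-1}(e_++O(t^2))$ and $\bX\wedge\partial_r=\partial_0\wedge\theta$. It follows that $U_v$ has order $n-1-j_\alpha$, and that its tangential leading term is $P(e_+)\sigma$ or $W(e_+,\cdot,e_+,\cdot)$. This gives the restriction to $\Sigma_{j_\alpha}$.

If $\alpha=(\rh,1)$, then $k\ge n-1$ and $\varphi_\alpha(\gamma)=F_\alpha(m_n)$. The projection $\gamma\mapsto m_n$ is intertwining on $\cT_{n-1}^n$, because~\eqref{eqBoostLinear} contains no term in $t^{j+1}$.

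In all other cases $U_v$ is divergence-free. Indeed, on $\bH^n$ we have $\nabla^2P=D^2P+pP\,b$ and $\Delta P=p(p+n-1)P$. For $p\ne1$ the tensor $U_P$ is therefore a multiple of $\nabla^2P-(\Delta P)b+(n-1)P\,b$, whose divergence vanishes since $\Ric^b=-(n-1)b$. The tensor $W(\bX,\cdot,\bX,\cdot)$ is divergence-free on $\bR^{n,1}$ by the contracted Bianchi identity and the trace condition. It is homogeneous and vanishes on $\bX$, so its restriction to $\bH^n$ is divergence-free as well.

For a symmetric tensor $e\in\cO_k$, let $R(v,e)$ be the coefficient of $\log(1/\varepsilon)$ in the expansion of $\int_{\varepsilon<t<t_0}\langle U_v,e\rangle\,d\mu^b$. It vanishes for $e\in\cO_{j_\alpha+1}$. It also vanishes for $e=\lie_Xb$, since the integrand is then $2\divg(U_v(X,\cdot))$ and the boundary term has a Laurent expansion in $\varepsilon$. Hence $R(v,e)=\varphi_\alpha(\dot\Pi^{j_\alpha}e)(v)$. Replacing $t$ by another defining function changes the integral by a quantity with a Laurent expansion, so it does not affect $R$. Applying this to $t\circ A$, and using $U_{A\cdot v}=A_*U_v$, we get $R(A\cdot v,A_*e)=R(v,e)$.
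\end{proof}

\begin{proposition}\label{propInfinitesimal}
Every continuous linear map $\varphi:\cT_k^l\to V$ that intertwines the action $*$ is uniquely a sum $\sum_\alpha T_\alpha\circ\varphi_\alpha$, over the $k$-admissible labels with $j_\alpha\le l$, with $T_\alpha$ intertwining.
\end{proposition}

\begin{proof}
We use induction on $l$. By Theorem~\ref{thmCDG}, the restriction of $\varphi$ to the invariant subspace $\Sigma_l$ is $\sum_{j_\alpha=l}T_\alpha\circ F_\alpha$, with unique $T_\alpha$. If the labels that occur are $k$-admissible, then $\varphi-\sum_{j_\alpha=l}T_\alpha\circ\varphi_\alpha$ factors through $\cT_k^{l-1}$, and we are done.

It remains to exclude that $l=n$, $k\le n-2$ and $T_{\rh,1}\ne0$. In that case $T_{\rh,1}$ has an intertwining left inverse, so we may assume that $V=\cH_1^*$ and $\varphi=F_{\rh,1}$ on $\Sigma_n$. Consider the map $m\mapsto\varphi(t^{n-2}m)$ on trace-free tensors. It is continuous and commutes with $O(n)$, so it is given by a smooth equivariant kernel. At a point of the sphere this kernel is an $O(n-1)$-equivariant map from trace-free symmetric tensors to $\cH_1^*\simeq\bR\oplus\bR\oplus\bR^{n-1}$. Such a map is zero.

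Thus $\varphi(t^{n-2}m)=0$ for all trace-free $m$, and so $\varphi$ also vanishes on the right-hand side of~\eqref{eqBoostLinear} with $j=n-2$. The coefficient of $t^{n-2}$ there is trace-free, and the coefficient of $t^n$ has trace $-\frac2n\divg^\sigma(m\fa)$. Evaluating on the linear form $P$ with $P(e_+)=\omega$ gives
\[
 0=-\int_{\bS^{n-1}}\omega\,\divg^\sigma(m\fa)\,d\mu^\sigma=\int_{\bS^{n-1}}m(\fa,\fa)\,d\mu^\sigma.
\]
For $m=(d\omega\otimes d\omega)^\circ$ the last integrand is $\frac{n-2}{n-1}|\fa|^4$, a contradiction.
\end{proof}

\subsection{Linear masses depend continuously on a finite jet}

Since no continuity is assumed, we cannot differentiate the covariance property at this stage. Instead we construct metrics for which the passage between the transverse gauges of two origins is explicit.

\begin{proposition}\label{propFiniteJet}
Every linear mass $\Phi$ on $G_k$ factors through $\cT_k^{2k+1}$.
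\end{proposition}

\begin{proof}
Put $\phi(e)=\Phi(b+e)$. We must show that $\phi$ vanishes on the tensors $e\in\cO_{2k+2}$ with $e(\partial_r,\cdot)=0$.

Fix a geodesic through the origin, and on it a second point $o'$ at distance $s>0$. Let $(r,\vartheta,\zeta)$ and $(r',\vartheta',\zeta)$ be polar coordinates centered at the two points. Here $\vartheta,\vartheta'\in(0,\pi)$ are the angles with the geodesic and $\zeta\in\bS^{n-2}$. Set $t'=2\exp(-r')$. By covariance, $\phi$ is linear both on the tensors with $e(\partial_r,\cdot)=0$ and on those with $e(\partial_{r'},\cdot)=0$. The function $r'-r$ is smooth up to the boundary, where it equals $\log(\cosh s-\sinh s\cos\vartheta)$. In particular $\partial_\vartheta r'\ne0$ near the boundary for $0<\vartheta<\pi$.

Let $f$ be any function of order $k+2$ that vanishes for $\vartheta$ near $0$ and $\pi$, and put
\[
 \hat r=r'+f,\qquad c=\frac{1-(\partial_r\hat r)^2}{\partial_\vartheta\hat r},\qquad E=(\partial_r\hat r)\,\partial_r+c\,\partial_\vartheta.
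\]
Since $|dr'|_b=1$, we have $c=(1+O(t^k))\,\partial_\vartheta r'/\sinh^2r$. Define $g=dr^2+g_r$ by requiring that $g_r(\partial_\vartheta,\cdot)=c^{-1}d\hat r$ on the spheres $S_r$, and that $g_r=b$ on pairs of vectors in the $\zeta$-directions. Then $g$ is a transverse element of $G_k$, equal to $b$ off the support of $f$, and
\[
 g(E,\cdot)=d\hat r,\qquad E(\hat r)=1.
\]
The field $t^{-1}E$ is smooth and transverse to the boundary. So there is a unique $\hat\vartheta$ with $E(\hat\vartheta)=0$ that equals $\vartheta'$ on the boundary. As $E(\vartheta')=O(t^{k+2})$, we have $\hat\vartheta=\vartheta'+O(t^{k+2})$. Define $\Theta\in I_0^{k+1}$ by
\[
 (r',\vartheta',\zeta)\circ\Theta=(\hat r,\hat\vartheta,\zeta).
\]
Then $\Theta_*E=\partial_{r'}$, hence $(\Theta_*g)(\partial_{r'},\cdot)=dr'$. In other words, $\Theta_*g$ is transverse with respect to $o'$.

Let $z$ be a smooth function of $\zeta$, and let $e=u\,dz^2$ have order $k$, with $u$ vanishing for $\vartheta$ near $0$ and $\pi$. Both $e$ and $\Theta^*e=(u\circ\Theta)\,dz^2$ vanish on $\partial_r$ and on $\partial_{r'}$. Using linearity at each of the two origins, we find
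\[
 \phi(\Theta^*e)=\Phi(g+\Theta^*e)-\Phi(g)=\Phi(\Theta_*g+e)-\Phi(\Theta_*g)=\phi(e).
\]
Thus
\begin{equation}\label{eqKernel}
 \phi\big((u\circ\Theta-u)\,dz^2\big)=0.
\end{equation}

Let $\chi(\vartheta)$ be a cut-off function, zero near $0$ and $\pi$ and equal to $1$ near the support of $f$. Take $u=\chi\,(t')^i$ with $i\ge k-2$ and $i\ne0$. Near infinity,
\[
 u\circ\Theta-u=(t')^i\big(\exp(-if)-1\big).
\]
As $f$ varies, this is an arbitrary function of order $i+k+2$ vanishing for $\vartheta$ near $0$ and $\pi$. Since $n\ge3$, every covector on $\bS^{n-1}$ is a value of $dz$ for some choice of the geodesic and of $z$. So the tensors $dz^2$ provide local frames for the symmetric tensors on $\bS^{n-1}$. By a partition of unity, $\phi$ vanishes on all $e\in\cO_{i+k+4}$ with $e(\partial_r,\cdot)=0$. If $k\ne2$, the choice $i=k-2$ finishes the proof.

If $k=2$, the choice $i=1$ handles the order $7$, and the order $6$ remains. Take $u=\chi\vartheta'$, so that $u\circ\Theta-u=\hat\vartheta-\vartheta'$. Replacing $r'$ by $\hat r$ changes $c$ by $8f/\partial_\vartheta r'+O(t^5)$. Hence $E(\vartheta')=8f\,\partial_\vartheta\vartheta'/\partial_\vartheta r'+O(t^5)$. Since $E$ acts as $-4$ on leading terms of order $4$,
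\[
 \hat\vartheta-\vartheta'=2f\,\frac{\partial_\vartheta\vartheta'}{\partial_\vartheta r'}+O(t^5).
\]
The factor multiplying $f$ does not vanish, so~\eqref{eqKernel} handles the order $6$ in the same way.
\end{proof}

\begin{lemma}\label{lmContinuity}
A linear map $\cT_k^l\to V$ that commutes with $SO(n)$ is continuous.
\end{lemma}

\begin{proof}
After complexifying, such a map is an invariant linear form $\phi$ on the space of smooth sections of a homogeneous vector bundle over $\bS^{n-1}$. Let $R^s$ be the rotations in a coordinate plane, and $\mathfrak r$ their generator. Expand a section as $v=\sum_qv_q$ with $R^sv_q=\exp(iqs)v_q$. For $s_0=2\pi\sqrt2$ we have $|\exp(iqs_0)-1|\ge C/|q|$ when $q\ne0$. So the series
\[
 v'=\sum_{q\ne0}\frac{iq}{\exp(iqs_0)-1}\,v_q
\]
converges in $C^\infty$. Since $\mathfrak rv=R^{s_0}v'-v'$, we get $\phi(\mathfrak rv)=0$. Hence $\phi$ vanishes on the range of the Casimir operator of $SO(n)$. This operator is elliptic, so its range is closed and of finite codimension, and $\phi$ is continuous.
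\end{proof}

\subsection{Proof of Theorem~\ref{thmLinear}}

By Proposition~\ref{propFiniteJet} and Lemma~\ref{lmContinuity}, the linear masses on $G_k$ are the continuous linear maps $\cT_k^{2k+1}\to V$ that intertwine the action $\cdot$. This action equals $*$ by Proposition~\ref{propBoost}. The first assertion now follows from Propositions~\ref{propExistence} and~\ref{propInfinitesimal}.

Suppose that $\Phi\ne0$ is strictly linear, and let $j$ be the largest $j_\alpha$ with $T_\alpha\ne0$. Assume $j\ge2k$. For $\Theta\in I_0^{k+1}$ and $e\in\cO_k$,
\[
 \Phi(b+\Theta^*e-e)=\Phi(\Theta^*(b+e))-\Phi(\Theta^*b)-\Phi(b+e)=0.
\]
Unless $(k,j)=(2,4)$, there is an integer $i\ne2$ with $k\le i\le j-k$. Let $\Theta$ be the map $t\mapsto t+t^{j-i+1}$ and $e=t^{i-2}m$, with $m$ a symmetric tensor on the sphere. Then $\Theta^*e-e\equiv(i-2)t^{j-2}m$ modulo $\cO_{j+1}$. So $\Phi$ vanishes on $G_j$, contrary to the choice of $j$.

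If $(k,j)=(2,4)$, take $\Theta:t\mapsto t+t^3$ and $e=f\,dt^2$ with $f$ a function on the sphere. Then $\Theta^*e-e\equiv6ft^4dr^2$ modulo $\cO_5$, and by~\eqref{eqLie} this tensor has jet $\frac32t^4f\sigma$. Hence no harmonic label of order $4$ occurs. A Weyl label of order $4$ exists only for $n=3$, and it is $(\rw,0)$.

Conversely, the masses with $j_\alpha\le2k-1$ are strictly linear by~\eqref{eqLowRange}. In the exceptional case, let $g\in G_2$ and let $\Theta=\id+X\in I_0^3$ make it transverse. By~\eqref{eqPullback}, the tensor $T=\Theta^*g-g-\lie_Xb$ has order $4$. In the coordinates of the ball, $g-b$ is smooth up to the boundary, $b$ is conformally Euclidean, and $X$ and its tangential derivatives are $O(t^3)$. So on tangential vectors $T$ is a multiple of the Euclidean metric up to $O(t^3)$. This means that $[T]_4$ is a multiple of $\sigma$, and by~\eqref{eqLie} so is the coefficient of $\dot\Pi^4(T)$. Since $F_{\rw,0}$ vanishes on multiples of $\sigma$, we get $\varphi_{\rw,0}(\Pi^4g)=\varphi_{\rw,0}(\dot\Pi^4(g-b))$, which is linear in $g-b$. \qed

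\section{Nonlinear masses}\label{secNonlinear}

By Theorem~\ref{thmLinearization}, the masses that factor through $\cT_k^l$ are exactly the maps $\psi\circ\Lambda\circ\Pi^l$, where $\psi(0)=0$ and $\psi$ intertwines the linear action $*$. We now draw the consequences.

\subsection{Differentiable masses}

\begin{proof}[Proof of Theorem~\ref{thmNonlinear}, except the last assertion]
Part (1) follows from Proposition~\ref{propExistence}. Let $\Phi=\phi\circ\Pi^l$ be a differentiable mass. Differentiating $\phi(A\cdot(s\gamma))=A\cdot\phi(s\gamma)$ at $s=0$ shows that $\phi'$ intertwines $*$. The derivative of $\Phi_\alpha$ is $\varphi_\alpha$, so part (2) follows from Proposition~\ref{propInfinitesimal}. If $k\le n-2$ and $V=\cH_1^*$, then no $k$-admissible $V_\alpha$ is equivalent to $V$, so $\phi'=0$. Such a mass cannot restrict to the mass vector on $G_n$.
\end{proof}

\begin{remark}
For $j=j_\alpha>n$ the extension is explicit: $\Phi_\alpha=F_\alpha\circ\mu_j$, with $\mu_j$ given by~\eqref{eqMu}. Indeed, if $\mu_j'$ denotes the derivative at $0$, then $F_\alpha\circ\mu_j'=\varphi_\alpha$ by Proposition~\ref{propInfinitesimal}, and $\mu_j=\mu_j'\circ\Lambda$ by the construction of $\Lambda$.
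\end{remark}

\subsection{A continuous extension of the mass vector}

Let $e$ be a symmetric tensor of order $1$, extended smoothly to all of $\bH^n$. Let
\[
 \dot R(e)=\divg\divg e-\Delta\tr e+(n-1)\tr e
\]
be the linearized scalar curvature. By Lemma~\ref{lmLeading}, the function $f=q_n(\Delta)\dot R(e)$ has order $n$. We put $\cB(e)=[f]_n$.

As $\lambda_n=n$, we can write $q_n(z)=1+(z-n)\tilde q(z)$. Set $u=\tilde q(\Delta)\dot R(e)$. A function $P\in\cH_1$ satisfies $\nabla^2P=P\,b$, and so $Pf=\divg\mathbb U$ with
\[
 \mathbb U=P(\divg e-d\tr e)-e(\nabla P,\cdot)+(\tr e)\,dP+P\,du-u\,dP.
\]
The integral of $Pf$ over the ball $B_r$ is thus a flux through $S_r$, and has a Laurent expansion in $t$. Its derivative in $r$ is bounded, so no negative power of $t$ occurs. We may therefore define
\[
 M(e)(P)=\frac1n\lim_{r\to\infty}\int_{B_r}Pf\,d\mu^b.
\]
Both $M$ and $\cB$ vanish on $\cO_{n+1}$. They also vanish on the tensors $\lie_Xb$, for which $\dot R=0$. So they are continuous linear functions of $\dot\Pi^n(e)$. The last assertion of Theorem~\ref{thmNonlinear} follows by composing the map below with $\Lambda\circ\Pi^n$.

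\begin{proposition}\label{propEntropy}
The formula
\[
 \widehat M(P)=M(P)+\frac1{n^2}\int_{\bS^{n-1}}P(e_+)\,\cB\log|\cB|\,d\mu^\sigma,
\]
with $0\log0=0$, defines a continuous map $\cT_1^n\to\cH_1^*$ that intertwines $*$ and equals $F_{\rh,1}$ on $\Sigma_n$.
\end{proposition}

\begin{proof}
Continuity holds because $z\log|z|$ is continuous. If $e=t^n\sinh^2r\,m$, then $\dot R(e)\in\cO_{n+1}$ by~\eqref{eqVariation}. So $\cB=0$ and $u\in\cO_{n+1}$. By~\eqref{eqDiv}, $\mathbb U(\partial_r)=n\,t^{n-1}P(e_+)\tr^\sigma m+O(t^n)$. Hence $\widehat M=F_{\rh,1}(m)$.

Let $A\in\Lor$ and let $\kappa$ be the boundary value of $(t\circ A)/t$. The boundary of $A^{-1}B_r$ is a graph $t=\varepsilon/\kappa+O(\varepsilon^2)$, where $\varepsilon=2\exp(-r)$. Since $Pf\,d\mu^b=(P(e_+)\cB+O(t))\,t^{-1}dt\,d\mu^\sigma$, we obtain
\[
 M(A_*e)(P\circ A^{-1})=M(e)(P)+\frac1n\int_{\bS^{n-1}}P(e_+)\,\cB(e)\log\kappa\,d\mu^\sigma.
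\]
On the other hand $\cB(A_*e)\circ A=\kappa^{-n}\cB(e)$. The measure $P(e_+)\cB\,d\mu^\sigma$ is carried by $A$ to the corresponding measure for $P\circ A^{-1}$ and $A_*e$. So the second term of $\widehat M$ changes by $-\frac1n\int P(e_+)\cB(e)\log\kappa\,d\mu^\sigma$, and the two changes cancel.
\end{proof}

\begin{remark}
Suppose that $k>n/2$ and $\Scal^g+n(n-1)\in\cO_{n+1}$. Then $\Lambda(\Pi^ng)=\dot\Pi^n(g-b)$ and $\dot R(g-b)\in\cO_{n+1}$. So $\cB=0$, and our extension is the Chru\'sciel--Herzlich mass~\cite{CH} up to normalization.
\end{remark}

\subsection{Polynomial masses determine the jet}

\begin{proof}[Proof of Theorem~\ref{thmSeparation}]
One implication is clear. For the other, by Theorem~\ref{thmLinearization} it suffices to show that two distinct orbits of $*$ in $\cT_k^l$ are separated by an invariant continuous polynomial vanishing at $0$.

We begin with an estimate. Let $|A|$ be the hyperbolic distance from the origin to $a=A(0)$, and assume $|A|\ge1$. In the ball, $A^{-1}$ is the inversion with center $a^*=a/|a|^2$ and radius $R$, followed by an orthogonal map. Both $R^2$ and $|a^*|-1$ are comparable to $\exp(-|A|)$. The differential of $A^{-1}$ is $\kappa O$, where $O$ is orthogonal and $\kappa=R^2|x-a^*|^{-2}$. Write $\gamma=\dot\Pi^l(\rho^{-1}\tilde e)$, where $\rho=(1-|x|^2)/2$ and $\tilde e$ is a smooth tensor on the closed ball depending linearly and continuously on $\gamma$. Since $\rho\circ A^{-1}=\kappa\rho$,
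\[
 A_*(\rho^{-1}\tilde e)=\rho^{-1}\kappa\,(\tilde e\circ A^{-1})(O\,\cdot,O\,\cdot).
\]
As $\dot\Pi^l$ is a differential operator, there are an integer $N$ and a continuous seminorm such that the coefficients of $A*\gamma$ satisfy
\begin{equation}\label{eqEstimate}
 |m_j(A*\gamma)(\theta)|\le\|\gamma\|\exp(-|A|)\,|\theta-a^*|^{-N}.
\end{equation}

Call \emph{coordinate} a function $f(\gamma)=\int\langle\psi,m_j\rangle\,d\mu^\sigma$ with $\psi$ smooth. By~\eqref{eqEstimate}, $|f(A*\gamma)|\le C\|\gamma\|\exp(N|A|)$. Let $u_0$ be a product of $2N+n+1$ coordinates whose tensors $\psi$ have pairwise disjoint supports. For any $A$, all but at most one of these supports stay at a fixed positive distance from $a^*$, and each of the corresponding factors is at most $C\|\gamma\|\exp(-|A|)$. Hence, for every coordinate $f$ and all $A$,
\begin{equation}\label{eqDecay}
 |u_0(A*\gamma)|+|(u_0f)(A*\gamma)|\le C(\gamma)\exp(-n|A|),
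\end{equation}
where $C(\gamma)$ is polynomial in a continuous seminorm.

Now let $\gamma$ and $\gamma'$ lie in distinct orbits, with $\gamma\ne0$, say. Some coefficient of $\gamma$ is non-zero on an open set, so we can choose $u_0$ with $u_0(\gamma)\ne0$. By~\eqref{eqDecay}, the set of $A$ with $u_0(A*\gamma')=u_0(\gamma)$ is compact. So there are finitely many coordinates $f_1,\dots,f_q$ such that, for each $A$ in this set, one of them separates $A*\gamma'$ from $\gamma$. Put $u=(u_0,u_0f_1,\dots,u_0f_q)$. The image of the orbit of $\gamma'$ under $u$, together with $0$, is a compact set that does not contain $u(\gamma)$.

For a continuous function $h$ on $\bR^{q+1}$ and $\beta\in\cT_k^l$, set
\[
 \phi_h(\beta)=\int_{\Lor}u_0(A*\beta)^2\,h\big(u(A*\beta)\big)\,dA.
\]
The Haar measure is bi-invariant, and the volume of $\{|A|\le s\}$ grows like $\exp((n-1)s)$. So the integral converges by~\eqref{eqDecay} and is invariant. If $h$ is a polynomial, $\phi_h$ is a continuous polynomial vanishing at $0$.

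Choose $h\ge0$ positive at $u(\gamma)$ and zero on the compact set above. Then $\phi_h(\gamma)>0=\phi_h(\gamma')$. The function $u$ is bounded on both orbits, so a sufficiently good uniform approximation of $h$ by a polynomial still separates them.
\end{proof}

\end{document}
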